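\documentclass[12pt,a4paper,oneside,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\begin{document}
\title[Radial multipliers on reduced free products]{Radial multipliers on reduced free products: a short proof}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $\phi\colon\mathbb{N}_0\to\mathbb{C}$ be a function whose successive differences form a trace-class Hankel matrix. By a theorem of Haagerup and M\"oller, $\phi$ defines a completely bounded radial multiplier on every reduced free product of C*-algebras or von Neumann algebras. We give a short proof with the same sharp bound. It rests on one identity for the isometries that cut a tensor in two, either between two letters or in the middle of a letter. The argument also covers amalgamated free products.
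\end{abstract}

\maketitle

\section{Introduction}

A function $\phi\colon\mathbb{N}_0\to\mathbb{C}$ belongs to the class $\mathcal{C}$ when the Hankel matrix
\[
h=\bigl(\phi(p+q)-\phi(p+q+1)\bigr)_{p,q\ge0}
\]
has finite trace norm. J.~Wysocza\'nski \cite{W} showed that such a function, evaluated at the block length, is a Herz--Schur multiplier on any free product of discrete groups. Its norm is at most the number $\|\phi\|_{\mathcal C}$ in \eqref{eq:norm} below, with equality for infinitely many infinite groups. For reduced free products of operator algebras, \'E.~Ricard and Q.~Xu \cite{RX} proved that the projection onto the words of length at most $m$ has completely bounded norm at most $2m+1$. U.~Haagerup and S.~M\"oller \cite{HM} then obtained Wysocza\'nski's bound in this setting for every $\phi\in\mathcal C$ (Theorem~\ref{thm:main}). M\"oller \cite{M} adapted their proof to amalgamation over $\mathrm{II}_1$-subfactors of integer index, and S.~Deprez \cite{D} treated amalgamated free products of finite von Neumann algebras by means of a relative Gaussian construction.

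In this paper we prove the theorem of Haagerup and M\"oller directly from the definition of the free product. For $s=0,\frac12,1,\frac32,\dots$ we let $V_s$ be the isometry that cuts a word of the Fock space at position $s$. If $a$ is a reduced product of length $n$, then $V_s^*(a\otimes1)V_t$ vanishes for $s+t<n$, and for $s+t\ge n$ it is the part of $a$ that raises lengths by $s-t$ (Lemma~\ref{lem:key}). Summed against the Hankel matrix, these operators telescope. The norm estimate comes from the orthogonality of the ranges of the $V_s$. Unlike \cite{HM}, we need no passage to the algebras $B(H_i)$, no approximation by matrix units, no estimates of operator series and no auxiliary decomposition of $\phi$.

Several of the ideas are taken from earlier work. Ricard and Xu already use partial isometries that split tensors, the order in which a reduced product annihilates and creates letters, and the fact that it sees only the first few letters of a word \cite[Fact~2.6, Remark~2.7 and Section~3]{RX}. Factoring the Hankel matrix and telescoping is the method of U.~Haagerup, T.~Steenstrup and R.~Szwarc for trees \cite{HSS}, and it is used in \cite{HM} as well. Our half-integer cuts imitate the coset vertices of the Bass--Serre tree, whose role for groups is explained in the introduction of \cite{D}. Finally, the $V_s$ dilate a completely positive map written down in \cite[Section~6.3]{HM}. Our contribution is to describe this map by labelled cuts and to evaluate it directly on reduced products.

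Section~\ref{sec:result} contains the statement, and Sections~\ref{sec:prelim}--\ref{sec:proof} contain the proof. The last two sections are not needed for it. In Section~\ref{sec:related} we compare the argument with \cite{RX} and \cite{HM}, and in Section~\ref{sec:amalg} we add amalgamation.

\section{The main result}\label{sec:result}

\begin{definition}
For $\phi\colon\mathbb{N}_0\to\mathbb{C}$ put $\delta(m)=\phi(m)-\phi(m+1)$ and
\[
h=(\delta(p+q))_{p,q\ge0},\qquad k=(\delta(p+q+1))_{p,q\ge0}.
\]
We write $\phi\in\mathcal C$ if $h$ is a trace-class operator on $l^2(\mathbb N_0)$.
\end{definition}

Let $\phi\in\mathcal C$. Since $k$ is $h$ with its first row removed, it is also trace-class. Every $\delta(m)$ lies on the diagonal of $h$ or of $k$, so $\sum_m|\delta(m)|<\infty$. Thus $\phi$ has a limit $c$ at infinity, and
\begin{equation}\label{eq:telescope}
\phi(n)=c+\sum_{m\ge n}\delta(m),\qquad n\ge0 .
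\end{equation}
With $\|\cdot\|_1$ denoting the trace norm, we put
\begin{equation}\label{eq:norm}
\|\phi\|_{\mathcal C}=\|h\|_1+\|k\|_1+|c| .
\end{equation}

For each $i$ in an arbitrary set $I$, let $\mathcal A_i$ be a unital C*-algebra and $\omega_i$ a state on it with faithful GNS-representation. A \emph{reduced product of length $n\ge1$} is a product $a_1\cdots a_n$ in the free product, where $a_j\in\ker\omega_{i_j}$ and $i_j\ne i_{j+1}$ for $1\le j<n$. The unit is the reduced product of length $0$.

\begin{theorem}[{\cite[Theorem~2.2]{HM}}]\label{thm:main}
Let $\phi\in\mathcal C$.
\begin{enumerate}
\item The reduced free product $\mathcal A=\ast_{i\in I}(\mathcal A_i,\omega_i)$ carries exactly one completely bounded linear map $M_\phi\colon\mathcal A\to\mathcal A$ with
\begin{equation}\label{eq:radial}
M_\phi(a)=\phi(n)\,a
\end{equation}
for all $n\ge0$ and all reduced products $a$ of length $n$.
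\item If the $\mathcal A_i$ are von Neumann algebras and the $\omega_i$ are normal, then the von Neumann algebra free product $\mathcal M=\bar\ast_{i\in I}(\mathcal A_i,\omega_i)$ carries exactly one normal completely bounded linear map $M_\phi\colon\mathcal M\to\mathcal M$ satisfying \eqref{eq:radial}.
\end{enumerate}
In both cases $\|M_\phi\|_{cb}\le\|\phi\|_{\mathcal C}$.
\end{theorem}

The algebras $\mathcal A$ and $\mathcal M$ are the norm closure and the $\sigma$-weak closure of the span of the reduced products, acting on the Fock space $H$ recalled below. This gives uniqueness. It also shows that a bounded normal map on $B(H)$ satisfying \eqref{eq:radial} leaves $\mathcal A$ and $\mathcal M$ invariant. Both parts of the theorem therefore follow by restriction from the next statement.

\begin{proposition}\label{prop:T}
For $\phi\in\mathcal C$ there is a normal linear map $T$ on $B(H)$ such that $\|T\|_{cb}\le\|\phi\|_{\mathcal C}$ and $T(a)=\phi(n)a$ for every reduced product $a$ of length $n\ge0$.
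\end{proposition}

\section{Preliminaries}\label{sec:prelim}

We first recall the construction of the free product from \cite[Chapter~1]{VDN}. Let $H_i$ be the GNS-space of $\omega_i$, with cyclic vector $\Omega_i$. Put $\mathring H_i=\Omega_i^\perp$, and write $\gamma^\circ$ for the projection of $\gamma\in H_i$ onto $\mathring H_i$. The Fock space is
\begin{equation}\label{eq:fock}
H=\mathbb C\Omega\oplus\bigoplus_{r\ge1}\ \bigoplus_{i_1\ne i_2\ne\dots\ne i_r}\mathring H_{i_1}\otimes\dots\otimes\mathring H_{i_r}.
\end{equation}
A \emph{letter of colour $i$} is a non-zero vector of $\mathring H_i$. A \emph{word} $\xi=\xi_1\cdots\xi_r$ is a tensor product of letters in which neighbours have different colours; we omit the tensor signs. Its \emph{length} is $|\xi|=r$ and its \emph{type} is its sequence of colours. The empty word is $\Omega$. Words span a dense subspace of $H$, and words of different types are orthogonal.

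An element $a\in\ker\omega_i$ acts by
\begin{equation}\label{eq:action}
a\xi=\begin{cases}
(a\xi_1)^\circ\,\xi_2\cdots\xi_r+\langle a\xi_1,\Omega_i\rangle\,\xi_2\cdots\xi_r&\text{if $r\ge1$ and $\xi_1\in\mathring H_i$},\\
(a\Omega_i)\,\xi&\text{otherwise}.
\end{cases}
\end{equation}
We call these three terms a \emph{replacement}, an \emph{annihilation} and a \emph{creation}. Terms equal to zero are discarded.

To cut a word, picture its $j$-th letter as occupying the open interval $(j-1,j)$.

\begin{definition}\label{def:cut}
Let $J=\{0,\frac12,1,\frac32,\dots\}$ and $L=\frac12\mathbb Z\times(I\sqcup\{*\})$. The \emph{cut} of a word $\xi$ at $s\in J$ is the factorization $\xi=\xi'\xi''$ into a \emph{head} and a \emph{tail} with
\[
|\xi'|=\min\{\lceil s\rceil,|\xi|\}.
\]
If $s<|\xi|$ and $s$ is not an integer, we say that the cut \emph{hits} the last letter of $\xi'$, and we let $\kappa$ be the colour of that letter. Otherwise we put $\kappa=*$. The \emph{label} of the cut is $\lambda_s(\xi)=(|\xi|-s,\kappa)\in L$. Define
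\[
V_s\colon H\to H\otimes H\otimes l^2(L),\qquad V_s\xi=\xi'\otimes\xi''\otimes e_{\lambda_s(\xi)},
\]
where $(e_\lambda)_{\lambda\in L}$ is the standard basis of $l^2(L)$.
\end{definition}

On each summand of \eqref{eq:fock}, the map $V_s$ regroups the tensor factors and appends a fixed unit vector. The types of the head and the tail determine the summand, and the label then determines $s$. Different pairs of a summand and a position $s$ thus have orthogonal images. Hence \emph{the $V_s$ are isometries with mutually orthogonal ranges}.

In what follows, $a\otimes1$ denotes $a\in B(H)$ acting on the first factor of a tensor product, and $[P]$ is $1$ if the statement $P$ holds and $0$ otherwise.

\section{Technical lemmas}\label{sec:lemmas}

Throughout this section $a=a_1\cdots a_n$ is a reduced product of length $n\ge0$, and $\xi,\eta$ are words.

\begin{lemma}\label{lem:support}
If $\langle a\eta,\xi\rangle\ne0$, then
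\[
\bigl||\xi|-|\eta|\bigr|\le n\le|\xi|+|\eta| .
\]
If in addition $\xi$ and $\eta$ are non-empty, then their last letters have the same colour if and only if $n<|\xi|+|\eta|$.
\end{lemma}

\begin{proof}
Apply $a_n,\dots,a_1$ in turn to $\eta$ and expand by \eqref{eq:action}. Some resulting term has the type of $\xi$. Consecutive factors of $a$ have different colours, so a replacement or a creation can only be followed by a creation. The term therefore arises from $q$ annihilations, which leave a word $\zeta$, followed by $\varepsilon\in\{0,1\}$ replacements and then $p$ creations. Thus
\[
n=p+\varepsilon+q,\qquad |\xi|=|\zeta|+p,\qquad|\eta|=|\zeta|+q,
\]
which gives the first inequality.

If $\zeta$ is non-empty, then $|\xi|+|\eta|\ge p+q+2>n$, and both $\xi$ and $\eta$ end in the same colour as $\zeta$. If $\zeta$ is empty, then $\varepsilon=0$ and $|\xi|+|\eta|=n$. In this case, if $p,q\ge1$, the last letters of $\xi$ and $\eta$ have the colours of $a_p$ and $a_{p+1}$, which differ.
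\end{proof}

\begin{lemma}\label{lem:local}
If $\xi=\xi'\xi''$ and $\eta=\eta'\eta''$ with $|\xi''|=|\eta''|$ and $|\xi'|+|\eta'|\ge n$, then
\[
\langle a\eta,\xi\rangle=\langle a\eta',\xi'\rangle\langle\eta'',\xi''\rangle .
\]
\end{lemma}

\begin{proof}
Write $a=b_1^*b_2$, where $b_1$ and $b_2$ are reduced products of lengths at most $|\xi'|$ and $|\eta'|$, respectively. By \eqref{eq:action}, a factor acts on a non-empty word through its first letter only, and shortens it by at most one. So when $b_2$ is applied to $\eta'$, none of its factors acts on the empty word, and therefore $b_2\eta=(b_2\eta')\eta''$. Likewise $b_1\xi=(b_1\xi')\xi''$. Since $|\xi''|=|\eta''|$, we get
$\langle b_2\eta,b_1\xi\rangle=\langle b_2\eta',b_1\xi'\rangle\langle\eta'',\xi''\rangle$.
\end{proof}

\begin{lemma}\label{lem:key}
For all $s,t\in J$,
\begin{equation}\label{eq:key}
\langle(a\otimes1)V_t\eta,V_s\xi\rangle=\bigl[s-t=|\xi|-|\eta|\bigr]\,\bigl[s+t\ge n\bigr]\,\langle a\eta,\xi\rangle .
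\end{equation}
\end{lemma}

\begin{proof}
Cut $\xi$ at $s$ and $\eta$ at $t$. The left-hand side is
\begin{equation}\label{eq:lhs}
\bigl[\lambda_s(\xi)=\lambda_t(\eta)\bigr]\,\langle a\eta',\xi'\rangle\langle\eta'',\xi''\rangle .
\end{equation}
Both sides of \eqref{eq:key} vanish unless $|\xi|-s=|\eta|-t$, so we assume this equality. Then the two tails have the same length, and either both cuts hit a letter or neither does.

We claim that the bracket in \eqref{eq:lhs} can be replaced by $[s+t\ge n]$. For this we may suppose that $\langle a\eta',\xi'\rangle\ne0$ and apply Lemma~\ref{lem:support} to the heads. If neither cut hits a letter, then the labels agree, and $s+t\ge|\xi'|+|\eta'|\ge n$. If both do, then the labels agree exactly when $n$ is less than the integer $|\xi'|+|\eta'|=s+t+1$, that is, when $s+t\ge n$. This proves the claim.

It remains to see that $\langle a\eta',\xi'\rangle\langle\eta'',\xi''\rangle=\langle a\eta,\xi\rangle$ when $s+t\ge n$. This is trivial if the tails are empty. Otherwise $|\xi'|+|\eta'|=\lceil s\rceil+\lceil t\rceil\ge n$, and Lemma~\ref{lem:local} applies.
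\end{proof}

\section{Proof of the main result}\label{sec:proof}

\begin{proof}[Proof of Proposition~\ref{prop:T}]
Extend $\delta$ to $J$ by putting $\delta(s)=0$ for $s\notin\mathbb N_0$, and let $g=(\delta(s+t))_{s,t\in J}$. Separating the integers in $J$ from the non-integers gives $g=h\oplus k$, so $\|g\|_1=\|h\|_1+\|k\|_1$. By polar decomposition, $g=Y^*X$ for two operators $X,Y$ of Hilbert--Schmidt norm $\|g\|_1^{1/2}$. Their columns $x_s,y_s\in l^2(J)$ satisfy
\[
\langle x_t,y_s\rangle=\delta(s+t),\qquad\sum_{s\in J}\|x_s\|^2=\sum_{s\in J}\|y_s\|^2=\|g\|_1 .
\]
Since the $V_s$ are isometries with orthogonal ranges, the formulas
\[
W_x\xi=\sum_{s\in J}V_s\xi\otimes x_s,\qquad W_y\xi=\sum_{s\in J}V_s\xi\otimes y_s\qquad(\xi\in H)
\]
define operators of norm $\|g\|_1^{1/2}$. Hence
\[
T(a)=c\,a+W_y^*(a\otimes1)W_x
\]
is a normal map on $B(H)$ with $\|T\|_{cb}\le|c|+\|g\|_1=\|\phi\|_{\mathcal C}$.

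Let $a$ be a reduced product of length $n$, let $\xi,\eta$ be words, and put $d=|\xi|-|\eta|$. By Lemma~\ref{lem:key},
\[
\langle T(a)\eta,\xi\rangle=\Bigl(c+\sum_{\substack{s,t\in J\\ s-t=d,\ s+t\ge n}}\delta(s+t)\Bigr)\langle a\eta,\xi\rangle .
\]
If $\langle a\eta,\xi\rangle\ne0$, then $|d|\le n$ by Lemma~\ref{lem:support}. Each integer $m\ge n$ then occurs exactly once as $s+t$ in the sum, namely for $s=(m+d)/2$ and $t=(m-d)/2$. By \eqref{eq:telescope} the parenthesis equals $\phi(n)$. So $\langle T(a)\eta,\xi\rangle=\phi(n)\langle a\eta,\xi\rangle$ for all words $\xi,\eta$, and $T(a)=\phi(n)a$.
\end{proof}

Theorem~\ref{thm:main} is now proved.

\section{Examples and related results}\label{sec:related}

\subsection{Ricard and Xu's theorem}
Fix $m\in\mathbb N_0$. For a reduced product $a$ of length $n$, Lemmas~\ref{lem:support} and~\ref{lem:key} give
\[
\sum_{\substack{s,t\in J\\ s+t=m}}V_s^*(a\otimes1)V_t=[n\le m]\,a .
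\]
The projection onto the reduced products of length at most $m$ is thus a sum of $2m+1$ complete contractions. This recovers the bound of \cite[Theorem~3.1]{RX}.

\subsection{Relation to Haagerup and M\"oller's proof}
In \cite{HM} the algebras $\mathcal A_i$ are first enlarged to $B(H_i)$. Matrix units and Kaplansky's density theorem then reduce \eqref{eq:radial} to a statement about products of creation and annihilation operators (Proposition~2.5 and Lemmas~3.1 and~5.2 there). This step is absent here, because \eqref{eq:key} holds for the reduced products themselves.

Next, two families of maps $\Phi^{(1)}_{x,y}$ and $\Phi^{(2)}_{x,y}$ are built from infinite series of right creation operators and diagonal operators. They are estimated by row and column sums and evaluated separately (Lemmas~4.2, 4.4 and~4.5 there). They are then combined through a decomposition $\phi=\psi_1+\psi_2+c$ (Lemmas~4.6, 4.8 and~5.3--5.5 there). Here the two families are merged by allowing half-integer cuts, and the estimate reduces to the fact that a cut can be undone. The only series left to evaluate is \eqref{eq:telescope}.

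A second route is outlined in \cite[Section~6.3]{HM}, following the Toeplitz algebra method of C.~Houdayer and \'E.~Ricard \cite{HR}. It uses two unital completely positive maps $\pi_1,\pi_2$. Their properties are left to the reader, to be checked by arguments like those of the first proof. The matrix $(V_s^*(a\otimes1)V_t)_{s,t\in J}$ is $\pi_1(a)\oplus\pi_2(a)$, with the integer cuts giving $\pi_1$ and the other cuts giving $\pi_2$.

\section{Amalgamated free products}\label{sec:amalg}

Since no bases were chosen, the proof carries over to Hilbert modules. This gives the multipliers on amalgamated free products of \cite{M,D} without any assumption on index or traces. The question of such an extension was raised in \cite[Section~1]{M}.

\begin{theorem}
Let $\mathcal B$ be a common unital C*-subalgebra of the $\mathcal A_i$, and let $E_i\colon\mathcal A_i\to\mathcal B$ be conditional expectations with faithful GNS-representations. Define reduced products using $\ker E_i$, and give the elements of $\mathcal B$ length $0$. Then part~\textup{(1)} of Theorem~\ref{thm:main}, with the same bound, holds for the reduced free product amalgamated over $\mathcal B$. So does part~\textup{(2)}, if $\mathcal B\subset\mathcal A_i$ are inclusions of von Neumann algebras and the $E_i$ are normal.
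\end{theorem}

\begin{proof}
Let $H_i=\Omega_i\mathcal B\oplus\mathring H_i$ now be the GNS Hilbert $\mathcal B$-bimodule of $E_i$. Form $H$ as in \eqref{eq:fock}, with tensor products over $\mathcal B$ and with $\Omega\mathcal B$ as the space of empty words. Write $(\,\cdot\mid\cdot\,)$ for the $\mathcal B$-valued inner product, linear in the second variable.

Formula \eqref{eq:action} holds with the coefficient $(\Omega_i\mid a\xi_1)\in\mathcal B$. Multiplication by $\mathcal B$ preserves types, and different types are orthogonal. So the proof of Lemma~\ref{lem:support} applies under the hypothesis $(\xi\mid a\eta)\ne0$, and the proof of Lemma~\ref{lem:local} gives
\[
(\xi\mid a\eta)=\bigl(\xi''\bigm|(\xi'\mid a\eta')\,\eta''\bigr).
\]
Definition~\ref{def:cut} yields $\mathcal B$-linear isometries $V_s\colon H\to(H\otimes_{\mathcal B}H)\otimes l^2(L)$ with orthogonal ranges. By the definition of the inner product of $H\otimes_{\mathcal B}H$, the right-hand side above is exactly what replaces $\langle a\eta',\xi'\rangle\langle\eta'',\xi''\rangle$ in \eqref{eq:lhs}. The proof of Lemma~\ref{lem:key} therefore gives
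\[
(V_s\xi\mid(a\otimes1)V_t\eta)=\bigl[s-t=|\xi|-|\eta|\bigr]\,\bigl[s+t\ge n\bigr]\,(\xi\mid a\eta).
\]

Represent $\mathcal B$ faithfully and unitally on a Hilbert space $K$, and normally in the von Neumann case. The reduced amalgamated free product acts faithfully on the Hilbert space $\tilde H=H\otimes_{\mathcal B}K$, and the von Neumann algebra free product is its $\sigma$-weak closure there. The maps $V_s\otimes1_K$ are isometries from $\tilde H$ into $(H\otimes_{\mathcal B}\tilde H)\otimes l^2(L)$ with orthogonal ranges. They satisfy \eqref{eq:key} on the vectors $\xi\otimes v$ and $\eta\otimes w$, where $v,w\in K$. Section~\ref{sec:proof} now applies, with the representation $a\mapsto a\otimes1$ of the free product on $H\otimes_{\mathcal B}\tilde H$.

In the von Neumann case we must check that this representation extends normally. The left action of $\mathcal B$ on $\tilde H$ is normal, so it is contained in a multiple of the action on $K$. Hence the representation on $H\otimes_{\mathcal B}\tilde H$ is contained in a multiple of the one on $H\otimes_{\mathcal B}K=\tilde H$, as required. Invariance and uniqueness follow by density, as in Section~\ref{sec:result}.
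\end{proof}

\end{document}
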